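\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The optimal almost-almost-Schur lemma]{The optimal almost-almost-Schur lemma on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

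\begin{abstract}
We prove stability of the Andrews--De~Lellis--Topping inequality on arbitrary closed three-manifolds. Suppose that the scalar curvature has positive mean and is nonnegative, or merely bounded below by minus half its mean. Then a small deficit controls the $W^{1,p}$-distance to a metric of constant curvature, raised to the power $5p/(p+3)$, for $2\le p\le 9/2$. Both the exponent and the upper bound on $p$ are optimal.

K\"onig and Peteranderl treated the conformal class of the round sphere for $p=2,4$ and left open whether their exponent $4$ for $p=4$ is optimal. The optimal exponent turns out to be $20/7$. They also asked for an extension to $\Sph^d$. We show that for $d\ge5$ stability fails, even for conformally round metrics of nonnegative sectional curvature.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The almost-Schur lemma and its deficit}
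Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge3$. We write $\fint$ for the mean value over $M$, and \emph{all Lebesgue norms refer to the Riemannian measure normalized to have mass one}. We set $\|\cdot\|_{W^{1,p}}\coloneqq\|\cdot\|_p+\|\nabla\cdot\|_p$, denote by $X^\circ$ the trace-free part of a symmetric tensor $X$, and let $\overline R\coloneqq\fint R$ be the mean of the scalar curvature.

The almost-Schur lemma of Andrews \cite[Corollary B.20]{CLN} and De~Lellis--Topping \cite{DLT} says that
\begin{equation}\label{eq:ADT}\tag{ADT}
\fint\Big|\Ric-\frac{\overline R}{d}g\Big|^2\le\frac{d^2}{(d-2)^2}\fint|\Ric^\circ|^2
\end{equation}
if $\Ric\ge0$. For $d=3,4$, Ge and Wang \cite{GW1,GW2} showed that $R\ge0$ suffices. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the Schouten tensor $A=\frac1{d-2}(\Ric-\frac{R}{2(d-1)}g)$, and put $\mathcal F_k[g]\coloneqq\vol(g)^{2k/d}\fint\sigma_k$. For $\overline R>0$ we measure the gap in \eqref{eq:ADT} by the scale invariant \emph{deficit}
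\[
\delta(g)\coloneqq\frac d{\overline R^2}\fint\Big(\frac{d^2}{(d-2)^2}|\Ric^\circ|^2-\Big|\Ric-\frac{\overline R}dg\Big|^2\Big)
=1-\frac{2d}{d-1}\,\frac{\mathcal F_2[g]}{\mathcal F_1[g]^2}\,.
\]

Let $g_*$ be the standard metric on the sphere. For a function $u>0$ on $\Sph^3$ and a M\"obius transformation $\Psi$ with Jacobian $J_\Psi$, set $(u)_\Psi\coloneqq J_\Psi^{-1/12}u\circ\Psi$, so that $\Psi^*(u^{-8}g_*)=(u)_\Psi^{-8}g_*$. The \emph{almost-almost-Schur lemma} of K\"onig and Peteranderl \cite[Theorem 1.1]{KP} is the bound
\begin{equation}\label{eq:KP}
\delta(u^{-8}g_*)\ge c\inf_{\lambda\in\R,\Psi}\Big(\|\lambda(u)_\Psi-1\|_{W^{1,2}}^2+\|\lambda(u)_\Psi-1\|_{W^{1,4}}^4\Big),
\end{equation}
valid when $u^{-8}g_*$ has positive scalar curvature. They prove the same bound for the deficit in the reverse $\sigma_2$-curvature inequality, and they raise two questions. Is the exponent $4$ optimal? Does stability extend to more general manifolds, or to $\Sph^d$? We address both.

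\subsection{Stability on all three-manifolds}
Our main result makes no assumption on the topology, the conformal class, the volume or the diameter.

\begin{theorem}[Optimal stability for \eqref{eq:ADT}]\label{thm:main}
There are universal constants $\delta_0,C>0$ with the following property. Let $(M,g)$ be a closed connected three-manifold with $\overline R>0$ and $R\ge-\overline R/2$, scaled so that $\overline R=6$. Then $\delta(g)\ge0$. If $\delta(g)\le\delta_0$, then $M$ carries a metric $g_\circ$ of constant sectional curvature one such that $\frac12g_\circ\le g\le2g_\circ$ and
\begin{equation}\label{eq:main}
\|g-g_\circ\|_{W^{1,p}}^{\frac{5p}{p+3}}\le C\,\delta(g)\qquad\text{for all }\ 2\le p\le\frac92\,.
\end{equation}
Moreover, $\|g-g_\circ\|_\infty\le C\delta(g)^{2/5}$. All norms are taken with respect to $g_\circ$.
\end{theorem}

The exponent in \eqref{eq:main} equals $2$, $20/7$ and $3$ for $p=2$, $4$ and $9/2$, respectively. The restriction to small deficits is also implicit in \eqref{eq:KP}, which for large deficits follows by taking $\lambda=0$.

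\subsection{The conformal class of the sphere}
If $g$ is conformal to $g_*$, the comparison metric can be found in the same conformal class. Define
\[
\dist(u)\coloneqq\inf_{\lambda\in\R,\Psi}\ \max_{2\le p\le9/2}\|\lambda(u)_\Psi-1\|_{W^{1,p}}^{\frac{5p}{p+3}}\,.
\]
The choice $\lambda=0$ shows that $\dist(u)\le1$. Since $20/7<4$, the next theorem implies \eqref{eq:KP}.

\begin{theorem}[Conformal stability]\label{thm:conf}
There is $c>0$ such that $\delta(g)\ge c\dist(u)$ for every smooth metric $g=u^{-8}g_*$ on $\Sph^3$ with $R\ge-\overline R/2$.
\end{theorem}

The improvement carries over to the interpolation family of \cite[Corollary 1.4]{KP}. Here $\vartheta=1$ is the reverse $\sigma_2$-curvature inequality.

\begin{corollary}[Interpolated stability]\label{cor:int}
There is $c>0$ such that for all $\vartheta>0$ and all smooth metrics $g=u^{-8}g_*$ on $\Sph^3$ with $R>0$,
\[
1-\frac{\mathcal F_2[g]\,\mathcal F_1[g]^{1-\vartheta}}{\mathcal F_2[g_*]\,\mathcal F_1[g_*]^{1-\vartheta}}\ge c\min\{1,\vartheta\}\dist(u)\,.
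\]
\end{corollary}

\subsection{Optimality and higher dimensions}

\begin{theorem}[Sharpness]\label{thm:sharp}
The following holds already among metrics of positive scalar curvature that are conformal to $g_*$ on $\Sph^3$, both for the distance in Theorem \ref{thm:main} (with any $g_\circ$ as described there) and for the distance $\inf_{\lambda,\Psi}\|\lambda(u)_\Psi-1\|_{W^{1,p}}$.
\begin{enumerate}
\item[(i)] For no $p\in[2,9/2]$ can the exponent $5p/(p+3)$ be decreased.
\item[(ii)] For every $p>9/2$ there is a sequence of metrics whose deficits tend to zero while their $W^{1,p}$-distances stay bounded away from zero.
\end{enumerate}
\end{theorem}

In the conformal class of $\Sph^4$ the functional $\mathcal F_2$ is constant. There \eqref{eq:ADT} is the sharp Sobolev inequality, and its stability is the theorem of Bianchi and Egnell \cite{BE}. In all higher dimensions, even qualitative stability is false.

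\begin{theorem}[Instability for $d\ge5$]\label{thm:high}
Let $d\ge5$. There are smooth metrics $g_j$ on $\Sph^d$, conformal to $g_*$ and of nonnegative sectional curvature, such that
\[
\delta(g_j)\to0\qquad\text{and}\qquad\lim_{j\to\infty}\mathcal F_1[g_j]>\mathcal F_1[g_*]\,.
\]
They converge in the Gromov--Hausdorff sense to a round sphere in which a cap has been replaced by a cone.
\end{theorem}

In particular, if $g_j=w_j^{4/(d-2)}g_*$, then no scalings and M\"obius transformations make $w_j$ converge to $1$ in $W^{1,2}$.

\begin{remarks}
(i) For $0<\vartheta\le3$ and $\delta(g)\le1$, the left side in Corollary \ref{cor:int} is at most $\delta(g)$, by the Sobolev inequality. Hence Theorem \ref{thm:sharp} applies to it as well. For $\vartheta=1$ this settles the problem in \cite[Remarks 1.3(iii)]{KP}: the optimal exponent of the $W^{1,4}$-norm is $20/7$.

(ii) We do not compute the constants, and we do not claim that the factor $1/2$ in $R\ge-\overline R/2$ is optimal. The endpoint $\vartheta=0$ of Corollary \ref{cor:int} and general four-manifolds are not treated here.
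\end{remarks}

\subsection{Some context and related works}

\subsubsection*{Stability for $\sigma_k$-curvature inequalities}
The closest earlier result is \eqref{eq:KP}. It follows the work of Frank and Peteranderl \cite{FP} on the $\sigma_2$-curvature inequality on $\Sph^d$, $d\ge5$, which has been extended by Peteranderl \cite{Pe} to locally conformally flat manifolds and higher $k$, and by Wu \cite{Wu} to Einstein backgrounds. All these results concern one fixed conformal class. In \cite{FP} the exponent $4$ of the $W^{1,4}$-norm is optimal. Our gain comes from a term $\int\sigma_1|\nabla\phi|^2$ in the energy, which is discarded in \cite{KP}. It has the scaling of $\|\nabla\phi\|_{3d/(d-1)}^3$, and $3d/(d-1)>4$ only if $d<4$.

\subsubsection*{Integral pinching}
Catino--Djadli \cite{CD} and Ge--Lin--Wang \cite{GLW} proved that a closed three-manifold with $R>0$ and $\int\sigma_2>0$ is diffeomorphic to a spherical space form. So for $R>0$ the topological part of Theorem \ref{thm:main} is known, and the new content is the estimate of the metric. Lemma \ref{lem:id} rearranges the conformal transformation law of $\int\sigma_2$, versions of which appear in \cite{GLW,GW2,Ca}. Evaluating it at the minimizer of a Yamabe-type problem is modeled on Gursky's argument in dimension four \cite{Gu}. Wang and Wei \cite{WW} recently combined a different square identity with principal eigenfunctions to prove sharp pinching inequalities on manifolds that are not spherical. Ricci flow smoothing under integral curvature bounds goes back to Yang \cite{Ya} and Dai--Petersen--Wei \cite{DPW}. We follow their method and keep track of the linear rate.

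\subsubsection*{Riesz transforms}
If $\Delta f=\mu\ge0$ in Euclidean space, then $\int|\nabla f|^2\Delta f$ is, up to a constant, the squared $L^2(\mu)$-norm of the codimension one Riesz transform of $\mu$. Eiderman, Nazarov and Volberg \cite{ENV} introduced the idea of bounding such quantities from below by minimizing over densities and extending the first variation inequality by the maximum principle. Truncated versions appear in \cite{DT}. We adapt this idea in Section \ref{sec:grad}.

\section{Proof strategy}

We write $\lesssim$ for inequalities that hold up to a universal constant. The small thresholds $\delta_0,\epsilon_0,\epsilon_1$ are universal and are decreased finitely many times.

\subsection{Three ingredients}
We first split $g$ into a conformal factor and a metric whose curvature is almost constant in $L^2$.

\begin{proposition}[Conformal gauge]\label{prop:gauge}
Let $(M,g)$ be a closed connected three-manifold with $\overline R=6$ and $R\ge-3$. Then $\delta\coloneqq\delta(g)\ge0$. If $\delta\le\delta_0$, there is $\phi\in C^\infty(M)$ such that, with all quantities computed in the metric $h\coloneqq e^{2\phi}g$,
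\[
\|\phi\|_\infty\lesssim\delta^{1/4},\qquad\Delta\phi\ge-3,\qquad
\|\Ric^h-2h\|_2^2+\|\phi\|_{W^{1,2}}^2+\fint|\Delta\phi|\,|\nabla\phi|^2\lesssim\delta\,.
\]
\end{proposition}

The next two propositions control the two factors.

\begin{proposition}[Linear pinching]\label{prop:flow}
Let $(M,h)$ be a closed connected three-manifold with $\epsilon\coloneqq\|\Ric^h-2h\|_2\le\epsilon_0$. Then there is a metric $g_\circ$ of constant curvature one on $M$ such that, with respect to $g_\circ$,
\[
\|h-g_\circ\|_\infty+\|h-g_\circ\|_{W^{1,9/2}}\lesssim\epsilon\,.
\]
\end{proposition}

\begin{proposition}[Gradient inequality]\label{prop:grad}
Let $h$ be a smooth metric on $\Sph^3$ with $\|h-g_*\|_{W^{1,9/2}(g_*)}+\|\Ric^h-2h\|_2\le\epsilon_1$. Then every $f\in C^\infty(\Sph^3)$ with $\Delta f\ge-1$ satisfies
\[
\|\nabla f\|_{9/2}^3\lesssim\fint(\Delta f+2)\,|\nabla f|^2,
\]
where all quantities are computed in $h$.
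\end{proposition}

These propositions are proved in Sections \ref{sec:gauge}, \ref{sec:flow} and \ref{sec:grad}. Theorems \ref{thm:sharp} and \ref{thm:high} are proved in Section \ref{sec:ex}.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi$ and $h$ from Proposition \ref{prop:gauge}, and $g_\circ$ from Proposition \ref{prop:flow}, where $\epsilon\lesssim\delta^{1/2}$. The universal cover of $(M,g_\circ)$ is finite and isometric to $(\Sph^3,g_*)$. Normalized norms do not change under finite coverings, so we may work on this cover. Proposition \ref{prop:grad} for $f=\phi/3$ gives $\|\nabla\phi\|_{9/2}^3\lesssim\delta$. With the Sobolev and Gagliardo--Nirenberg inequalities on $\Sph^3$ we obtain
\begin{equation}\label{eq:phi}
\|\phi\|_6\lesssim\|\phi\|_{W^{1,2}}\lesssim\delta^{1/2},\quad
\|\phi\|_{W^{1,9/2}}\lesssim\delta^{1/3},\quad
\|\phi\|_\infty\lesssim\|\phi\|_6^{2/5}\|\phi\|_{W^{1,9/2}}^{3/5}\lesssim\delta^{2/5}.
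\end{equation}
Since $g-g_\circ=(e^{-2\phi}-1)h+(h-g_\circ)$, the $W^{1,2}$-, $W^{1,9/2}$- and $L^\infty$-norms of $g-g_\circ$ obey the same bounds. Finally, write $\frac1p=\frac{1-\theta}2+\frac{2\theta}9$ with $\theta\in[0,1]$. Then $\frac{1-\theta}2+\frac\theta3=\frac{p+3}{5p}$, and \eqref{eq:main} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
We have $\overline R>0$ in this conformal class, and we scale so that $\overline R=6$. As $\dist(u)\le1$, we may assume $\delta\le\delta_0$. Let $\phi,h,g_\circ,\epsilon$ be as in the previous proof. We compute in the metric $h$. It is $(1+C\epsilon)$-bi-Lipschitz to the round metric $g_\circ$, so it has universal Sobolev and Morrey constants. By the min-max principle, its eigenvalues $0=\lambda_0<\lambda_1\le\dots$ satisfy $\lambda_5\ge7$, since $\lambda_5=8$ on the round sphere.

Write $h=v_0^2g_*$. If $\ell$ is a nonzero affine function on $\R^4$ and $v=\ell v_0$, then $v^{-2}h=\ell^{-2}g_*$ is Einstein where $\ell\ne0$. This means that $(\nabla^2v)^\circ=-v\Ric^\circ$. The affine functions form a five-dimensional space, so we can choose $v$ orthogonal to the eigenfunctions of $\lambda_1,\dots,\lambda_4$ and normalized by $\max v=\|v\|_\infty=1$. Then $7\|\nabla v\|_2^2\le\|\Delta v\|_2^2$, and Bochner's formula gives
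\[
\tfrac23\|\Delta v\|_2^2=\|(\nabla^2v)^\circ\|_2^2+\fint\Ric(\nabla v,\nabla v)
\le\epsilon^2+\tfrac27\|\Delta v\|_2^2+\epsilon\|\nabla v\|_4^2\,.
\]
Therefore $\|\nabla v\|_6^2\lesssim\|\nabla^2v\|_2^2+\|\nabla v\|_2^2\lesssim\epsilon^2+\epsilon\|\nabla v\|_6^2$, and so
\begin{equation}\label{eq:v}
\|v-1\|_\infty+\|\nabla v\|_6\lesssim\epsilon\lesssim\delta^{1/2}.
\end{equation}
In particular, $\ell>0$ on $\Sph^3$. Thus $g'\coloneqq v^{-2}h$ satisfies $\Psi^*g'=\lambda^8g_*$ for some M\"obius transformation $\Psi$ and some $\lambda>0$, and $\lambda$ is close to $1$ by comparison of volumes. From $g=(e^\phi/v)^{-2}g'$ we get $\lambda(u)_\Psi=(e^\phi/v)^{1/4}\circ\Psi$. The claim now follows from \eqref{eq:phi}, \eqref{eq:v} and the same interpolation as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
We use the argument of \cite{KP}. Let $x\coloneqq\mathcal F_1[g]/\mathcal F_1[g_*]$, so that the left side equals $1-(1-\delta)x^{3-\vartheta}$. We may assume $\delta<1$. The Sobolev inequality gives $x\ge1$. The inequality $\mathcal F_1[g]\mathcal F_2[g]\le\mathcal F_1[g_*]\mathcal F_2[g_*]$ of Ge, Wang and Wei \cite[Corollary 1.3]{GWW}, valid for conformal metrics with $R>0$, gives $(1-\delta)x^3\le1$. With $a\coloneqq\min\{1,\vartheta/3\}$ it follows that $(1-\delta)x^{3-\vartheta}\le(1-\delta)^a\le1-a\delta$. Now apply Theorem \ref{thm:conf}.
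\end{proof}

\section{The conformal gauge}\label{sec:gauge}

\begin{lemma}\label{lem:id}
Let $(M,g)$ be a closed three-manifold, $\phi\in C^\infty(M)$, and let $S$ be the trace-free Ricci tensor of $h=e^{2\phi}g$. Computing in the metric $g$, put
\[
J\coloneqq\sigma_1-\Delta\phi-\tfrac12|\nabla\phi|^2=e^{-\phi/2}(-2\Delta+\sigma_1)e^{\phi/2},\qquad
U\coloneqq S-\tfrac12(\mathrm d\phi\otimes\mathrm d\phi)^\circ.
\]
Then
\begin{equation}\label{eq:id}
3\fint\sigma_2=\fint\Big(J^2-\frac32|U|^2-\frac18|\nabla\phi|^4-\frac14(J+3\sigma_1)|\nabla\phi|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $X[\phi]\coloneqq X(\nabla\phi,\nabla\phi)$ and $P\coloneqq\mathrm d\phi\otimes\mathrm d\phi-\frac12|\nabla\phi|^2g$. The Schouten tensor of $h$ is
\[
\hat A=A-\nabla^2\phi+P=S+\tfrac13Jg\,.
\]
We expand $\sigma_2(\hat A)$, taken with respect to $g$, by means of $\sigma_2(X+Y)=\sigma_2(X)+\sigma_2(Y)+\tr X\tr Y-\langle X,Y\rangle$. The mixed term of $A$ and $\nabla^2\phi$ has mean zero, because $\sigma_1g-A$ is divergence free. The mixed term of any $X$ with $P$ is $-X[\phi]$, and $\sigma_2(P)=-\frac14|\nabla\phi|^4$. Bochner's formula and $\Ric=A+\sigma_1g$ give $2\fint\sigma_2(\nabla^2\phi)=\fint(A[\phi]+\sigma_1|\nabla\phi|^2)$. Hence
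\begin{align*}
\fint\sigma_2(\hat A)&=\fint\Big(\sigma_2-\tfrac12A[\phi]+\nabla^2\phi[\phi]+\tfrac12\sigma_1|\nabla\phi|^2-\tfrac14|\nabla\phi|^4\Big)\\
&=\fint\Big(\sigma_2-\tfrac12\hat A[\phi]+\tfrac12\nabla^2\phi[\phi]+\tfrac12\sigma_1|\nabla\phi|^2\Big).
\end{align*}
Insert $\sigma_2(\hat A)=\frac13J^2-\frac12|S|^2$, $\hat A[\phi]=S[\phi]+\frac13J|\nabla\phi|^2$, and
\[
2\fint\nabla^2\phi[\phi]=-\fint\Delta\phi\,|\nabla\phi|^2=\fint\big(J-\sigma_1+\tfrac12|\nabla\phi|^2\big)|\nabla\phi|^2.
\]
This gives
\[
3\fint\sigma_2=\fint\Big(J^2-\tfrac32|S|^2+\tfrac32S[\phi]-\tfrac38|\nabla\phi|^4-\tfrac14(J+3\sigma_1)|\nabla\phi|^2\Big),
\]
which is \eqref{eq:id} since $|U|^2=|S|^2-S[\phi]+\frac16|\nabla\phi|^4$.
\end{proof}

We need two results on integral Ricci bounds. Let $q>3/2$, and let $\rho$ be the lowest eigenvalue of the Ricci tensor of a closed connected three-manifold. By Aubry \cite[Theorem 1.2]{Au}, the diameter is at most $2\pi$ if $\|(\rho-2)_-\|_q$ is smaller than a constant depending only on $q$. By Gallot \cite[Theorem 3]{Ga}, if the diameter is at most $2\pi$ and $\|\rho_-\|_q$ is smaller than a constant depending only on $q$, then every smooth domain $\Omega$ satisfies
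\[
\frac{\operatorname{area}(\partial\Omega)}{\vol M}\ge c_q\Big(\frac{\min\{\vol\Omega,\vol(M\setminus\Omega)\}}{\vol M}\Big)^{1-\frac1{2q}}.
\]
For $q=7/4$ this is an isoperimetric inequality of dimension $7/2$. By the coarea formula it implies, in the usual way, the following Sobolev and Morrey inequalities.

\begin{lemma}\label{lem:AG}
If a closed connected three-manifold $(M,h)$ has $\|\Ric^h-2h\|_{7/4}$ smaller than a universal constant, then for all Lipschitz functions $f$,
\[
\|f\|_{14/3}\lesssim\|\nabla f\|_2+\|f\|_2\qquad\text{and}\qquad\osc f\lesssim\|\nabla f\|_4\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Unless stated otherwise, we compute in $g$. By assumption, $\fint\sigma_1=\frac32$, $\sigma_1\ge-\frac34$ and $3\fint\sigma_2=\frac94(1-\delta)$.

\emph{Step 1: The first eigenfunction.} Let $\Lambda\ge-\frac34$ be the lowest eigenvalue of $-2\Delta+\sigma_1$, and let $e^{\phi/2}$ be a positive eigenfunction, normalized so that $0$ is a median of $\phi$. Then $J=\Lambda$. Averaging this equation gives $\fint|\nabla\phi|^2=3-2\Lambda$, so that $\frac94-\Lambda^2=\frac12(\frac32+\Lambda)\fint|\nabla\phi|^2$. Thus \eqref{eq:id} becomes
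\begin{equation}\label{eq:exact}
\frac94\delta=\fint\Big(\frac32|U|^2+\frac18|\nabla\phi|^4+\frac34(1+\Lambda+\sigma_1)|\nabla\phi|^2\Big).
\end{equation}
By Jensen's inequality, $\fint|\nabla\phi|^4\ge(3-2\Lambda)\fint|\nabla\phi|^2$. Therefore
\[
\frac94\delta\ge\fint\Big(\frac98+\frac12\Lambda+\frac34\sigma_1\Big)|\nabla\phi|^2\ge\frac3{16}\fint|\nabla\phi|^2.
\]
This proves $\delta\ge0$ and $0\le\frac32-\Lambda\le6\delta$. From now on let $\delta\le\delta_0$. Then $1+\Lambda+\sigma_1\gtrsim1+|\sigma_1|$, and \eqref{eq:exact} yields
\begin{equation}\label{eq:small}
\fint\Big(|S|^2+|\nabla\phi|^4+(1+|\sigma_1|)|\nabla\phi|^2\Big)\lesssim\delta\,.
\end{equation}

\emph{Step 2: A Sobolev inequality for $g$.} Let
\[
\Lambda_4\coloneqq\inf_{\|f\|_4=1}\fint\big(2|\nabla f|^2+\sigma_1f^2\big),
\]
which is nonnegative since $\Lambda>0$. The exponent $4$ is subcritical, so there is a smooth positive minimizer $e^{\tilde\phi/2}$. The corresponding function in Lemma \ref{lem:id} is $\tilde J=\Lambda_4e^{\tilde\phi}\ge0$, and $\fint\tilde J^2=\Lambda_4^2$. Hence \eqref{eq:id}, applied to $\tilde\phi$, gives
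\[
\frac94(1-\delta)\le\Lambda_4^2+\max_{y\ge0}\Big(\frac9{16}y-\frac18y^2\Big)=\Lambda_4^2+\frac{81}{128}\,.
\]
Thus $\Lambda_4\ge\frac54$. Using $J=\Lambda$ and integrating by parts, we find for Lipschitz $f$ that
\[
\frac54\|f\|_4^2\le\fint\Big(2\big|\nabla f-\tfrac12f\nabla\phi\big|^2+\Lambda f^2\Big)
\le4\|\nabla f\|_2^2+\|\nabla\phi\|_4^2\|f\|_4^2+\frac32\|f\|_2^2\,.
\]
If $f$ vanishes on at least half of the volume, then $\|f\|_2^2\le2^{-1/2}\|f\|_4^2$. Since $\frac3{2\sqrt2}<\frac54$, we conclude that $\|f\|_4\lesssim\|\nabla f\|_2$ for such $f$.

The choice $f=\phi_\pm$ gives $\|\phi\|_4\lesssim\delta^{1/2}$. The choice $f=e^{\phi_\pm}-1$ gives $\|f\|_4\lesssim(1+\|f\|_4)\|\nabla\phi\|_4$, and hence
\begin{equation}\label{eq:exp}
\|e^{|\phi|}-1\|_4\lesssim\delta^{1/4}.
\end{equation}

\emph{Step 3: The uniform bound.} Let $h=e^{2\phi}g$. Then
\begin{equation}\label{eq:ric}
\Ric^h-2h=S+\big(\tfrac43\Lambda-2e^{2\phi}\big)g\,.
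\end{equation}
By \eqref{eq:small} and \eqref{eq:exp}, this tensor has $L^2(g)$-norm $\lesssim\delta^{1/4}$. Moreover $\vol(h)\ge\frac12\vol(g)$, because $0$ is a median of $\phi$. So H\"older's inequality and \eqref{eq:exp} give
\[
\|\Ric^h-2h\|_{L^{7/4}(h)}^{7/4}\le2\fint e^{-\phi/2}|\Ric^h-2h|_g^{7/4}
\le2\Big(\fint e^{-4\phi}\Big)^{1/8}\|\Ric^h-2h\|_{L^2(g)}^{7/4}\lesssim\delta^{7/16}.
\]
Thus Lemma \ref{lem:AG} applies to $h$. Since $|\nabla e^{\phi/4}|_h^4\diff\vol_h=4^{-4}|\nabla\phi|_g^4\diff\vol_g$, it gives $\osc e^{\phi/4}\lesssim\delta^{1/4}$. As $\phi$ has a zero, $\|\phi\|_\infty\lesssim\delta^{1/4}$.

Now $g$ and $h$ are uniformly comparable. Returning to \eqref{eq:ric} with the bound $\|\phi\|_2\lesssim\delta^{1/2}$, we get $\|\Ric^h-2h\|_2^2\lesssim\delta$. Finally,
\[
\Delta_h\phi=e^{-2\phi}\big(\sigma_1-\Lambda+\tfrac12|\nabla\phi|_g^2\big)\ge-\tfrac94e^{-2\phi}\ge-3\,,
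\]
and the remaining estimates follow from this formula and \eqref{eq:small}.
\end{proof}

\section{Linear pinching}\label{sec:flow}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
We may assume $\epsilon>0$. Let $h_t$ be the volume-normalized Ricci flow with $h_0=h$, that is,
\[
\partial_th_t=-2Z,\qquad Z\coloneqq\Ric-\tfrac13rh_t,\qquad r(t)\coloneqq\fint R\,.
\]
Put $E\coloneqq\Ric^\circ$, $z(t)\coloneqq\|Z(t)\|_\infty$ and $\tau\coloneqq\min\{t,1\}$. Initially, $\|Z(0)\|_2\le\epsilon$ and $|r(0)-6|\le\sqrt3\epsilon$. Let $T>0$ be maximal such that the flow exists on $[0,T)$ and satisfies
\begin{equation}\label{eq:boot}
z(t)\le\sqrt\epsilon\,\tau^{-7/8}e^{-t}\quad\text{and}\quad|r(t)-6|\le\sqrt\epsilon\qquad\text{for }0<t<T.
\end{equation}
Then $\int_0^Tz\lesssim\sqrt\epsilon$. So the metrics $h_t$, $t<T$, are uniformly comparable to $h$, and they satisfy the Sobolev inequality of Lemma \ref{lem:AG} with a universal constant.

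\emph{Step 1: Evolution inequalities.} By \cite{Ha}, in dimension three $(\partial_t-\Delta)\Ric=Q$ with $Q=-6\Ric^2+3R\Ric+(2|\Ric|^2-R^2)h_t$. Since $Q$ vanishes when $Z=0$, we have $|Q|\lesssim|Z|+|Z|^2$. Moreover, $r'=\fint(2|E|^2-\frac13(R-r)^2)$, so that $|r'|\le2\|Z\|_2^2$. The Ricci tensor determines the full curvature tensor, and $\nabla\Ric=\nabla Z$. It follows that
\begin{align}
(\partial_t-\Delta)|Z|^2&\le-2|\nabla Z|^2+C(1+z)\big(|Z|^2+\|Z\|_2^2\big),\label{eq:ev1}\\
(\partial_t-\Delta)|\nabla Z|^2&\le-2|\nabla^2Z|^2+C(1+z)|\nabla Z|^2,\label{eq:ev2}\\
(\partial_t-\Delta)|E|^2&=-2|\nabla E|^2-8\tr E^3+\big(\tfrac23R-\tfrac43r\big)|E|^2.\label{eq:ev3}
\end{align}
The volume form evolves at the rate $r-R=-\tr Z$.

\emph{Step 2: Decay in $L^2$.} Integrating \eqref{eq:ev1} over $M$ and using Gronwall's lemma, we get $\|Z(t)\|_2\lesssim\epsilon$ for $t\le1$. For $t\ge1$ we have $z\le\sqrt\epsilon$. Then \eqref{eq:ev3} gives $\frac{\mathrm d}{\mathrm dt}\|E\|_2^2\le(-4+C\sqrt\epsilon)\|E\|_2^2\le-2\|E\|_2^2$. Also $\Ric>0$, so \eqref{eq:ADT} gives $\|Z\|_2\le3\|E\|_2$. Altogether,
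\begin{equation}\label{eq:L2}
\|Z(t)\|_2\lesssim\epsilon e^{-t}\quad\text{and}\quad|r(t)-6|\lesssim\epsilon\qquad\text{for }t<T.
\end{equation}

\emph{Step 3: Smoothing.} Fix $t\in(0,T)$ and let $I\coloneqq[t-\tau/2,t]$. On $I$ we have $1+z\lesssim\tau^{-1}$. Integrating \eqref{eq:ev1} over $M\times I$ gives $\int_I\|\nabla Z\|_2^2\lesssim\epsilon^2e^{-2t}$. By \eqref{eq:ev1}, \eqref{eq:ev2}, \eqref{eq:L2} and Kato's inequality, both $F=(|Z|^2+\epsilon^2e^{-2t})^{1/2}$, with $t$ frozen in the second summand, and $F=|\nabla Z|$ are weak subsolutions of $(\partial_s-\Delta)F\le C\tau^{-1}F$ on $M\times I$. For such functions, the energy estimate and Moser's iteration with a Sobolev inequality of dimension $7/2$ (see \cite{Ya}) give
\[
\|F(t)\|_2+\tau^{7/8}\|F(t)\|_\infty\lesssim\Big(\frac1\tau\int_I\|F(s)\|_2^2\diff s\Big)^{1/2}.
\]
Consequently,
\begin{equation}\label{eq:smooth}
z(t)\lesssim\epsilon\tau^{-7/8}e^{-t},\qquad
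\|\nabla Z(t)\|_2\lesssim\epsilon\tau^{-1/2}e^{-t},\qquad
\|\nabla Z(t)\|_\infty\lesssim\epsilon\tau^{-11/8}e^{-t}.
\end{equation}
For small $\epsilon_0$, the bounds \eqref{eq:L2} and \eqref{eq:smooth} strictly improve \eqref{eq:boot}. The flow extends as long as its curvature is bounded, so $T=\infty$.

\emph{Step 4: The limit.} Since $h_1$ has positive Ricci curvature, Hamilton's theorem \cite{Ha} shows that $h_t$ converges smoothly to a metric $h_\infty$ of constant curvature. By \eqref{eq:L2} this curvature is $1+O(\epsilon)$, and $\|h-h_\infty\|_\infty\lesssim\int_0^\infty z\lesssim\epsilon$. The Levi-Civita connections satisfy $|\partial_t\nabla^{h_t}|\lesssim|\nabla Z|$. Therefore, by \eqref{eq:smooth},
\[
\|\nabla^{h_\infty}h\|_{9/2}\lesssim\int_0^\infty\|\nabla Z\|_2^{4/9}\|\nabla Z\|_\infty^{5/9}\diff t
\lesssim\epsilon\int_0^\infty\tau^{-71/72}e^{-t}\diff t\lesssim\epsilon\,.
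\]
Let $g_\circ$ be the multiple of $h_\infty$ that has curvature one.
\end{proof}

\section{The gradient inequality}\label{sec:grad}

Let $h$ and $f$ be as in Proposition \ref{prop:grad}. Derivatives and means refer to $h$, and $|\Omega|$ is the normalized $h$-volume of a set $\Omega$. The distance $d(x,y)$ and the balls $B_r(x)$ refer to $g_*$. We denote by $\mathcal M$ the Hardy--Littlewood maximal operator over these balls, and write $k(B)\coloneqq\fint k\mathbf 1_B$ for a function $k$. Put
\[
\mu\coloneqq\Delta f+1\ge0\qquad\text{and}\qquad D\coloneqq\fint(\mu+1)|\nabla f|^2.
\]
We may assume $D>0$. Our goal is $\|\nabla f\|_{9/2}^3\lesssim D$.

\subsection{Preliminaries}
For a bounded function $\nu$, let $f_\nu(x)=\fint G(x,y)\nu(y)\diff y$ be the solution of $\Delta f_\nu=\nu-\fint\nu$ with mean zero, where $G$ is the symmetric Green function. Thus $\nabla f_\mu=\nabla f$. By Morrey's inequality, $h$ is close to $g_*$ in $C^{0,1/3}$. The standard estimates for operators in divergence form with H\"older coefficients (see \cite{GrW} and \cite[Theorem 8.32]{GT}) give
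\begin{equation}\label{eq:green}
|G(x,y)|\lesssim d(x,y)^{-1}\qquad\text{and}\qquad|\nabla_xG(x,y)|\lesssim d(x,y)^{-2}.
\end{equation}

The following weight compensates for the lack of a pointwise Ricci bound.

\begin{lemma}\label{lem:weight}
There is $\psi\in C^2(\Sph^3)$ with $\frac12\le\psi\le2$ such that $\psi^{-1/2}|\nabla v|^{3/2}$ is subharmonic in every open set on which $\Delta v$ is constant.
\end{lemma}

\begin{proof}
Let $\varrho\coloneqq|\Ric^h-2h|$, a Lipschitz function, and let $\psi\coloneqq1-6f_\varrho$. By \eqref{eq:green}, $\|\psi-1\|_\infty\lesssim\|\varrho\|_2\le\epsilon_1$. Hence $\frac12\le\psi\le2$ and $\Delta\psi\le3-6\varrho\le3(2-\varrho)\psi$. Where $a\coloneqq|\nabla v|$ is positive, Bochner's formula and Kato's inequality give $\Delta a\ge(2-\varrho)a$. The function $(a,\psi)\mapsto Y=a^{3/2}\psi^{-1/2}$ is convex, so there
\[
\Delta Y\ge Y\Big(\frac32\frac{\Delta a}a-\frac12\frac{\Delta\psi}\psi\Big)\ge0\,.
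\]
As $Y$ is continuous and nonnegative, it is subharmonic across its zeros as well.
\end{proof}

For $t>0$ and $\xi\in T_x\Sph^3$ define
\[
V_t(x,\xi)\coloneqq t^{1/2}\big(\psi(x)^{-1/4}|\xi|^{3/4}-t^{3/4}\big)_+^2\qquad\text{and}\qquad e(t)\coloneqq\fint V_t(\cdot,\nabla f)\,\mu\,.
\]
Then $V_t$ is a convex nondecreasing function of $\psi^{-1/2}|\xi|^{3/2}$. It is $C^1$ in $\xi$, and
\begin{equation}\label{eq:V}
V_t\le2t^{1/2}|\xi|^{3/2}\mathbf 1_{\{|\xi|>t/2\}},\qquad|\partial_\xi V_t|\lesssim V_t^{1/2},\qquad|\xi|\lesssim t+t^{-1/3}V_t^{2/3}.
\end{equation}
The first of these bounds and Fubini's theorem give
\begin{equation}\label{eq:e}
\sup_{t>0}e(t)\le3D\qquad\text{and}\qquad\int_0^\infty e(t)\frac{\mathrm dt}t\le6D\,.
\end{equation}

\subsection{A variational decomposition}
We remove a part of $\mu$ of small mass so that the gradient of the remaining potential is controlled pointwise.

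\begin{lemma}\label{lem:var}
For every $t>0$ there is a measurable function $\nu$ with $0\le\nu\le\mu$ such that $V\coloneqq V_t(\cdot,\nabla f_\nu)$ and $F\coloneqq V\nu+t^2(\mu-\nu)$ satisfy $\fint F\le e(t)$ and
\begin{equation}\label{eq:point}
V(x)\le t^2+C\fint\frac{\sqrt{F(y)\mu(y)}}{d(x,y)^2}\diff y\qquad\text{for all }x\in\Sph^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ minimize
\[
\fint\Big(V_t(\cdot,\nabla f_\nu)\,\nu+t^2(\mu-\nu)\Big)\qquad\text{over}\quad0\le\nu\le\mu\,.
\]
A minimizer exists, because the constraint set is weak-$*$ compact in $L^\infty$ and, by elliptic regularity, $\nu\mapsto\nabla f_\nu$ turns weak-$*$ convergence into uniform convergence. Comparison with $\mu$ gives $\fint F\le e(t)$.

Set $X\coloneqq\nu\,\partial_\xi V_t(\cdot,\nabla f_\nu)$ and $\zeta(y)\coloneqq\fint\langle X(x),\nabla_xG(x,y)\rangle\diff x$. The function $\zeta$ is continuous, and it is harmonic outside the support $\Sigma$ of the measure $\nu\diff\vol_h$. For measurable $0\le\beta\le1$ and $\theta\in[0,1]$, the function $(1-\theta\beta)\nu$ is a competitor. Differentiating at $\theta=0$, we find
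\[
0\le\fint(t^2-V)\beta\nu-\fint\langle X,\nabla f_{\beta\nu}\rangle=\fint(t^2-V-\zeta)\beta\nu\,.
\]
As $V+\zeta$ is continuous, it follows that $V+\zeta\le t^2$ on $\Sigma$. Outside $\Sigma$, $\Delta f_\nu$ is constant, so $V+\zeta$ is subharmonic by Lemma \ref{lem:weight}. By the maximum principle, $V+\zeta\le t^2$ on all of $\Sph^3$. (If $\Sigma$ is empty, then $V=\zeta=0$.) By \eqref{eq:V} we have $|X|\lesssim\nu\sqrt V\le\sqrt{F\mu}$, and \eqref{eq:point} follows from \eqref{eq:green}.
\end{proof}

\subsection{A good-$\lambda$ inequality}
The potentials in the next proof are split at a suitable radius, as in Hedberg \cite{He}.

\begin{lemma}\label{lem:good}
There are universal constants $C_0,C$ such that, for all $K\ge1$ and all $t>0$ with $e(t)\le t^5$,
\[
\big|\{|\nabla f|>C_0t\}\big|\le\big|\{\mathcal M|\nabla f|>Kt\}\big|+CK^{3/2}t^{-9/2}e(t)^{3/2}.
\]
\end{lemma}

\begin{proof}
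Let $\nu,V,F$ be given by Lemma \ref{lem:var}. Put $e\coloneqq e(t)$. If $e(t)=0$, take instead any $e\in(0,t^5]$ and let $e\to0$ at the end. Define
\[
s\coloneqq(Ke/t^3)^{1/2}\le Kt\,.
\]
By the weak maximal inequality, $|\{\mathcal MF>es^{-3}\}|\lesssim s^3=K^{3/2}t^{-9/2}e^{3/2}$. So it suffices to prove $|\nabla f(x)|\lesssim t$, with a constant independent of $K$, at every point $x$ where
\[
\mathcal MF(x)\le es^{-3}\qquad\text{and}\qquad\mathcal M|\nabla f|(x)\le Kt\,.
\]
For such $x$ and all $r>0$, the balls $B_r=B_r(x)$ satisfy
\[
F(B_r)\lesssim e\min\{1,(r/s)^3\}\qquad\text{and}\qquad\mu(B_r)\lesssim r^3+Ktr^2.
\]
The second bound follows by testing $\mu=\Delta f+1$ with a cutoff function that equals one on $B_r$ and is supported in $B_{2r}$.

We now use $\fint d(x,y)^{-2}k(y)\diff y=2\int_0^\infty r^{-3}k(B_r)\diff r$. By the Cauchy--Schwarz inequality on each ball, the integral in \eqref{eq:point} is at most
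\[
2\int_0^\infty F(B_r)^{1/2}\mu(B_r)^{1/2}\frac{\mathrm dr}{r^3}
\lesssim e^{1/2}\big(s^{-1/2}+(Kt)^{1/2}s^{-1}\big)\le2e^{1/2}(Kt)^{1/2}s^{-1}=2t^2.
\]
Thus $V(x)\lesssim t^2$, and $|\nabla f_\nu(x)|\lesssim t$ by \eqref{eq:V}. Since $0\le\mu-\nu\le t^{-2}F$, we also have
\[
|\nabla f_{\mu-\nu}(x)|\lesssim t^{-2}\int_0^\infty F(B_r)\frac{\mathrm dr}{r^3}\lesssim t^{-2}es^{-2}=t/K\le t\,.
\]
As $\nabla f=\nabla f_\nu+\nabla f_{\mu-\nu}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Let $t_0\coloneqq(3D)^{1/5}$. By \eqref{eq:e}, Lemma \ref{lem:good} applies for $t\ge t_0$. For $t<t_0$ we use Chebyshev's inequality, which gives $|\{|\nabla f|>C_0t\}|\lesssim Dt^{-2}$. Multiplying by $t^{7/2}$ and integrating over $t$, we obtain
\[
\|\nabla f\|_{9/2}^{9/2}\lesssim Dt_0^{5/2}+K^{-9/2}\big\|\mathcal M|\nabla f|\big\|_{9/2}^{9/2}+K^{3/2}\int_0^\infty e(t)^{3/2}\frac{\mathrm dt}t\,,
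\]
with a constant independent of $K$. The operator $\mathcal M$ is bounded on $L^{9/2}$, so for a large universal $K$ the middle term can be absorbed into the left side. By \eqref{eq:e}, the other two terms are $\lesssim D^{3/2}$.
\end{proof}

\section{Sharpness and instability}\label{sec:ex}

\subsection{Sharpness in dimension three}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $x_0\in\Sph^3\subset\R^4$. For $s\to0$ and $s^3\le m\le s^{4/3}$, let
\[
b(x)\coloneqq(s^2+|x-x_0|^2)^{-1/2},\qquad w\coloneqq1+mb,\qquad g\coloneqq w^4g_*\,.
\]
Then $w\to1$ uniformly and $|\nabla w|\le mb^2$. On $(\Sph^3,g_*)$ we have $(-\Delta+\frac34)b=\frac34s^2(s^2+4)b^5$, and hence
\begin{equation}\label{eq:Rex}
R^g=6w^{-5}\big(1+ms^2(s^2+4)b^5\big)>0\,.
\end{equation}

\emph{The deficit.} Apply Lemma \ref{lem:id} with $h=g_*$, so that $\phi=-2\log w$, $S=0$ and $J=\frac32w^{-4}$. We have $\fint\sigma_1=\fint J+\frac12\fint|\nabla\phi|^2$ and $\fint J^2\ge(\fint J)^2$. Using $\fint b^k\lesssim s^{3-k}$ for $k=4,8,9$, we find that $\overline R\to6$ and
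\begin{equation}\label{eq:up}
\delta(g)\lesssim\fint\Big((1+R^g)|\nabla w|^2+|\nabla w|^4\Big)\lesssim\frac{m^2}s+\frac{m^3}{s^4}+\frac{m^4}{s^5}\lesssim\frac{m^3}{s^4}\,.
\end{equation}

\emph{The distance.} Let $g'$ be any metric on $\Sph^3$ of constant curvature $\kappa\in[\frac12,2]$ with $\frac13g'\le g\le3g'$, and let $k\coloneqq g-g'$. This includes all metrics $g_\circ$ allowed in Theorem \ref{thm:main}, after undoing the normalization $\overline R=6$. We claim that for $p\ge2$,
\begin{equation}\label{eq:low}
N\coloneqq\|k\|_{W^{1,p}(g')}\gtrsim ms^{-2+3/p}.
\end{equation}
By \eqref{eq:Rex}, the values of $R^g$ on $\{|x-x_0|\le s\}$ exceed its values on $\{3s\le|x-x_0|\le4s\}$ by at least $cms^{-3}$. Taking the difference of two bump functions, we find $\chi$ supported in $B\coloneqq\{|x-x_0|\le4s\}$ with
\[
|\chi|+s|\nabla\chi|\lesssim1,\qquad\int\chi\diff\vol_g=0,\qquad\int R^g\chi\diff\vol_g\gtrsim m\,.
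\]
On the other hand, let $\Theta$ be the difference of the Levi-Civita connections of $g$ and $g'$, so that $|\Theta|\lesssim|\nabla^{g'}k|$. Expressing $\Ric^g-\Ric^{g'}$ through $\Theta$ and taking the trace gives
\[
R^g=6\kappa+\operatorname{div}_gX+O\big(|k|+|\Theta|^2\big)
\]
with a vector field satisfying $|X|\lesssim|\Theta|$. We integrate this against $\chi$ and use H\"older's inequality to get
\[
m\lesssim\frac1s\int_B\big(|k|+|\Theta|\big)+\int_B|\Theta|^2\lesssim s^{2-3/p}N+\frac1s\big(s^{2-3/p}N\big)^2.
\]
Since $m\le s$, this implies \eqref{eq:low}.

The choice $m=s^3$ gives $\delta(g)\lesssim s^5$ and $N\gtrsim s^{(p+3)/p}$, which proves (i). For $p>9/2$, the choice $m=s^{2-3/p}$ gives $\delta(g)\lesssim s^{2-9/p}\to0$ and $N\gtrsim1$, which proves (ii).

\emph{The conformal distance.} Let $u=w^{-1/2}$, and suppose that $\|\lambda(u)_\Psi-1\|_{W^{1,p}}\to0$ along a sequence $s\to0$, for some $\lambda=\lambda_s$ and $\Psi=\Psi_s$. Since $u\to1$ uniformly, $\lambda J_\Psi^{-1/12}\to1$ in measure. Its fourth power is an affine function, so the convergence is uniform. As $\fint J_\Psi=1$, we also get $\lambda\to1$. Hence $g'\coloneqq\lambda^8(\Psi^{-1})^*g_*$ is admissible in \eqref{eq:low}. From $\Psi^*k=\lambda^8((\lambda(u)_\Psi)^{-8}-1)g_*$ we obtain $N\lesssim\|\lambda(u)_\Psi-1\|_{W^{1,p}}$. So (i) and (ii) hold for this distance as well.
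\end{proof}

\subsection{A singular equality case in dimensions $d\ge5$}

\begin{proof}[Proof of Theorem \ref{thm:high}]
For a metric $\mathrm dr^2+\rho(r)^2g_{\Sph^{d-1}}$, the Schouten tensor has the eigenvalue $a\coloneqq(1-\rho'^2)/(2\rho^2)$ with multiplicity $d-1$, and the radial eigenvalue $-\rho''/\rho-a$. Let $r_0\coloneqq3\pi/4$ and consider the concave $C^{1,1}$ profile
\[
\rho(r)\coloneqq\begin{cases}\sin r&\text{for }0\le r\le r_0,\\ (r_0+1-r)/\sqrt2&\text{for }r_0\le r\le r_0+1.\end{cases}
\]
On the round part, $\sigma_1=d/2$ and $\sigma_2=d(d-1)/8$. On the conical part, let $s=r_0+1-r\in(0,1]$. Then $a=1/(2s^2)$, and so
\[
\sigma_1=\frac{d-2}{2s^2}\qquad\text{and}\qquad\sigma_2=\frac{(d-1)(d-4)}{8s^4}\,.
\]
The mean of $s^{-k}$ over the cone is $d/(d-k)$ for $k<d$. Since $d\ge5$, the means of $\sigma_1$ and $\sigma_2$ over the cone are again $d/2$ and $d(d-1)/8$. Thus the singular metric has deficit zero. Its volume $\mathcal V$ exceeds $\vol(g_*)$, because $\rho(r)>\sin r$ on $(r_0,\pi)$.

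It remains to smooth the profile. For small $\eta>0$, solve $\rho_\eta''=-\kappa_\eta\rho_\eta$ with $\rho_\eta(0)=0$ and $\rho_\eta'(0)=1$. Here $0\le\kappa_\eta\le1$ is smooth, equals $1$ on $[0,r_0-\eta]$ and vanishes on $[r_0,\infty)$. Then $\rho_\eta\to\rho$ in $C^1$ with bounded second derivatives, and $\rho_\eta$ is linear beyond $r_0$ with slope $-\alpha$, where $\alpha\to1/\sqrt2$. Fix a smooth nonincreasing function $\beta$ with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[1,\infty)$. After a shift of order $\eta$, replace the tip of the cone by the profile
\[
s\mapsto\int_0^s\big(\alpha+(1-\alpha)\beta(y/\eta)\big)\diff y,\qquad0\le s\le\eta\,.
\]
This gives a smooth rotationally symmetric metric $g_\eta$ on $\Sph^d$, which is conformal to $g_*$ after a change of the radial variable. The profile is concave with slope in $[-1,1]$, so the sectional curvature is nonnegative. The new tip has volume $O(\eta^d)$ and curvature $O(\eta^{-2})$, so it contributes $O(\eta^{d-4})$ to $\int\sigma_1$ and $\int\sigma_2$. On the rest of the sphere these integrals converge to those of the singular metric. Therefore, as $\eta\to0$,
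\[
\delta(g_\eta)\to0\qquad\text{and}\qquad\mathcal F_1[g_\eta]\to\frac d2\,\mathcal V^{2/d}>\mathcal F_1[g_*]\,.
\]
The profiles converge uniformly, which gives the Gromov--Hausdorff convergence.
\end{proof}

\end{document}
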